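\documentclass[prd,twocolumn,floatfix]{revtex4}
\usepackage{hyperref,amssymb,amsmath}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \textit{#2}\medskip}

\begin{document}
\title{The Landauer Principle for Tilted Observers in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy production reported by non-comoving (tilted) observers in an isentropic fluid is shown to be the divergence of a current of missing information. This current is future-directed and non-spacelike at any tilt, for every stable and causal equation of state. The missing information bounds the heat flux from above and from below, with optimal coefficients, which turns the analogy with Maxwell's demon into a quantitative Landauer principle. However, the reported production is not irreversible: locally it can be prescribed at will, and for a transient tilt it adds up to zero. We also find the necessary and sufficient condition for a tilted velocity to be, at a given event, the actual particle velocity of a gas. For a perfect fluid energy-momentum tensor it reads $v^2<3P^2/[\epsilon(\epsilon-2P)]$, and for dust no tilt is allowed.
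\end{abstract}
\maketitle

\section{INTRODUCTION}

The entropy assigned to a system depends on what is known about it. In general relativity this remark bears on the interpretation of exact solutions, since the Einstein equations fix the energy-momentum tensor but leave open the four-velocity used to split it. A perfect fluid, split with respect to a boosted (tilted) congruence, displays heat flux and viscous stresses \cite{KE,CT}.

Do these fluxes produce entropy? An affirmative answer has been given for the Lemaitre--Tolman--Bondi (LTB) and Szekeres spacetimes \cite{LTB,Sz}, and for a class of axially symmetric fluids \cite{axial}. Herrera \cite{H17,H18,H20} explained it by analogy with Bennett's treatment of Maxwell's demon \cite{Ben}: tilting erases information, and erasure costs dissipation by the Landauer principle \cite{Lan}. That explanation is qualitative, as the erased information is neither defined nor computed. Other authors regard the tilted fluxes as convective, and hence as unrelated to dissipation \cite{VB,FM}.

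Here we shall compute the information and decide between these views. We shall prove that:
\begin{enumerate}
\item The reported entropy production is exactly the rate of growth of the information which the tilted observers miss. This information is positive and flows causally, however large the tilt.
\item That production has no definite sign, and is entirely undone if the observers return to the comoving congruence.
\item A tilted heat flux can belong to a real gas if and only if the tilt lies inside an explicit ellipsoid. For LTB and Szekeres the ellipsoid shrinks to a point.
\item The heat flux $q$ and the density $I$ of missing information obey the optimal bounds
\[
T_*I\coth(\chi/2)\le |q|\le 2\tilde T I\coth\chi ,
\]
where $\chi$ is the rapidity of the tilt and $T_*,\tilde T$ are temperatures defined below.
\end{enumerate}

Our starting point, a current of relative entropy, is well known \cite{Daf,DFH,GAH}. For relativistic perfect fluids, the link between its sign and causality was established to second order in the perturbations by Gavassino, Antonelli and Haskell \cite{GAH}, and it underlies the convexity analysis of Ruggeri and Strumia \cite{RS}. We need, and shall derive, a formula valid for finite boosts and down to zero temperature. As for the third item, necessary conditions on the moments of a gas were found by Taub \cite{Taub} and extended to non-vanishing heat flux by Boccelli and McDonald \cite{BM}. We shall give conditions which are also sufficient.

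We use signature $(-,+,+,+)$ and $c=k=1$.

\section{COMOVING AND TILTED ENTROPY CURRENTS}

Let the matter have a conserved particle current $N^\alpha$, a conserved energy-momentum tensor $T^{\alpha\beta}$, and an entropy current $S^\alpha$ with production $\sigma=\nabla_\alpha S^\alpha$. The comoving four-velocity $V^\alpha$ is the unit timelike eigenvector of $T^{\alpha\beta}$. The tilted one is
\begin{equation}
U^\alpha=\cosh\chi\,V^\alpha+\sinh\chi\,\xi^\alpha ,
\label{U}
\end{equation}
where $\chi\geq0$ and $\xi^\alpha$ is a unit vector orthogonal to $V^\alpha$. We put $\Gamma=\cosh\chi$ and $v=\tanh\chi$.

The equilibrium states of the substance are described by the energy density $\epsilon(n,s)$, as a function of the particle and entropy densities. As usual,
\[
\mu=\partial_n\epsilon,\quad T=\partial_s\epsilon,\quad w\equiv\epsilon+P=\mu n+Ts .
\]
We assume the following.

(a) The states form a convex cone which contains $(n,s')$ whenever it contains $(n,s)$ and $s'>s$. On it $\epsilon$ is $C^1$, strictly increasing in $s$, and smooth where $T>0$. Also, $w>0$.

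(b) Stability: $\epsilon$ is convex, not necessarily strictly.

(c) Causality: for each state, $E(\lambda)=\epsilon(\lambda n,\lambda s)$ is $C^2$, and the sound speed satisfies $c_s^2=\lambda E''/E'\le1$.

Note that $E(1)=\epsilon$ and $E'(1)=w$.

The tilted observers describe the matter by means of an equilibrium state $(\tilde n,\tilde s)$ at rest in their own frame, with $\tilde T>0$. Tildes will refer to this assigned state, and we write
\[
\tilde T^{\alpha\beta}_{\rm eq}=\tilde wU^\alpha U^\beta+\tilde Pg^{\alpha\beta},\qquad \tilde\psi=\tilde\mu/\tilde T .
\]
Their entropy current is the standard one \cite{IS},
\begin{equation}
\tilde S^\alpha=\frac{1}{\tilde T}\left(\tilde PU^\alpha-T^{\alpha\beta}U_\beta-\tilde\mu N^\alpha\right).
\label{S}
\end{equation}
The Gibbs--Duhem relation $d\tilde P=\tilde n\,d\tilde\mu+\tilde s\,d\tilde T$ may be written as
\[
d(\tilde PU^\alpha/\tilde T)=\tilde T_{\rm eq}^{\alpha\beta}\,d(U_\beta/\tilde T)+\tilde nU^\alpha d\tilde\psi .
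\]
Hence a change of observer or of assigned state, at a fixed event, produces
\begin{equation}
\delta\tilde S^\alpha=(\tilde T^{\alpha\beta}_{\rm eq}-T^{\alpha\beta})\,\delta\frac{U_\beta}{\tilde T}+(\tilde nU^\alpha-N^\alpha)\,\delta\tilde\psi .
\label{dS}
\end{equation}
By the conservation laws, the reported production $\tilde\sigma=\nabla_\alpha\tilde S^\alpha$ is
\begin{equation}
\tilde\sigma=(\tilde T^{\alpha\beta}_{\rm eq}-T^{\alpha\beta})\nabla_\alpha\frac{U_\beta}{\tilde T}+(\tilde nU^\alpha-N^\alpha)\nabla_\alpha\tilde\psi .
\label{sig}
\end{equation}

We call the assigned state \emph{matched} if it reproduces the densities which the observers measure,
\begin{equation}
\tilde n=-N^\alpha U_\alpha,\qquad \tilde\epsilon=T^{\alpha\beta}U_\alpha U_\beta .
\label{match}
\end{equation}
In that case, let $q^\alpha=-T^{\alpha\beta}U_\beta-\tilde\epsilon U^\alpha$ be the heat flux and $j^\alpha=N^\alpha-\tilde nU^\alpha$ the diffusion flux. Then $\tilde S^\alpha=\tilde sU^\alpha+(q^\alpha-\tilde\mu j^\alpha)/\tilde T$, and (\ref{sig}) is the familiar sum of heat, viscous and diffusion terms. No transport equation is imposed, because a boost does not enforce one.

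Let us now define
\begin{equation}
I^\alpha=\tilde S^\alpha-S^\alpha,\qquad I=-I^\alpha U_\alpha ,
\label{I}
\end{equation}
so that
\begin{equation}
\tilde\sigma=\sigma+\nabla_\alpha I^\alpha .
\label{bal}
\end{equation}
By itself (\ref{bal}) is only an identity. Its content comes from the meaning, the sign and the size of $I^\alpha$.

The meaning is seen in a classical gas with an arbitrary distribution function $f$. With $d\pi=d^3p/p^0$, we have $N^\alpha=\int p^\alpha f\,d\pi$, $T^{\alpha\beta}=\int p^\alpha p^\beta f\,d\pi$ and $S^\alpha=\int p^\alpha(f-f\ln f)\,d\pi$. The assigned state is $\tilde f=\exp[(\tilde\mu+U_\beta p^\beta)/\tilde T]$, for which $\int p^\alpha\tilde f\,d\pi=\tilde PU^\alpha/\tilde T$. Substituting in (\ref{S}) we recover the Kullback--Leibler current
\begin{equation}
I^\alpha=\int p^\alpha\left[f\ln(f/\tilde f)-f+\tilde f\right]d\pi .
\label{KL}
\end{equation}
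The bracket is non-negative, so $I^\alpha$ is future causal, by which we mean future-directed timelike, future-directed null, or zero. For a matched state, $I/(\tilde n\ln2)$ is the number of extra bits per particle needed to encode the momenta when $\tilde f$ is used in place of $f$. Accordingly, we call $I^\alpha$ the current of missing information.

\section{Tilting a Perfect Fluid}

Let us now leave kinetic theory aside, and take any smooth perfect fluid flow,
\[
N^\alpha=nV^\alpha,\quad S^\alpha=sV^\alpha,\quad T^{\alpha\beta}=wV^\alpha V^\beta+Pg^{\alpha\beta},
\]
with $\sigma=0$. For any assigned state, matched or not, (\ref{S}) and (\ref{I}) give
\begin{equation}
\tilde TI^\alpha=(\tilde P-P)U^\alpha+(w\Gamma-\tilde\mu n-\tilde Ts)V^\alpha .
\label{Ipf}
\end{equation}
This vector lies in the plane of $V^\alpha$ and $\xi^\alpha$. It is therefore future causal if and only if $-\ell_\alpha I^\alpha\ge0$ for both null vectors $\ell^\alpha=V^\alpha\mp\xi^\alpha$.

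Put $\lambda=e^{\mp\chi}$, so that $-\ell_\alpha V^\alpha=1$, $-\ell_\alpha U^\alpha=1/\lambda$ and $2\Gamma=\lambda+1/\lambda$. Using $P=w-\epsilon$ and $\tilde P=\tilde\mu\tilde n+\tilde T\tilde s-\tilde\epsilon$, we find the exact decomposition
\begin{equation}
-\lambda\tilde T\,\ell_\alpha I^\alpha=\Delta(\lambda)+D(\lambda),
\label{dec}
\end{equation}
where
\begin{align}
\Delta(\lambda)&=\epsilon+\tfrac12w(\lambda^2-1)-E(\lambda),\label{Delta}\\
D(\lambda)&=E(\lambda)-\tilde\epsilon-\tilde\mu(\lambda n-\tilde n)-\tilde T(\lambda s-\tilde s).
\end{align}

The term $D$ is the height of $\epsilon$ above its tangent plane at the assigned state, so $D\ge0$ by (b). Next, (c) says that $E'/\lambda$ is non-increasing, and this function equals $w$ at $\lambda=1$. Thus $\Delta'=\lambda(w-E'/\lambda)$ is non-positive for $\lambda<1$ and non-negative for $\lambda>1$. Since $\Delta(1)=0$, we have $\Delta\ge0$ for all $\lambda>0$. Hence $I^\alpha$ is future causal.

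Conversely, take an equation of state obeying (a), with $T>0$, and suppose that $I^\alpha$ is future causal for all tilts and all pairs of states. For $\chi=0$, (\ref{dec}) gives $D(1)\ge0$ for all pairs, which is convexity. Choosing instead $(\tilde n,\tilde s)=(\lambda n,\lambda s)$ we get $D(\lambda)=0$, and so $\Delta(\lambda)\ge0$. Then $\Delta''(1)=w(1-c_s^2)\ge0$, which is causality.

From now on, in this section, the assigned state is matched. From (\ref{U}) and (\ref{match}),
\begin{equation}
\tilde n=\Gamma n,\qquad \tilde\epsilon=\epsilon+w\sinh^2\chi ,
\label{tilde}
\end{equation}
\begin{equation}
q^\alpha=-|q|\,\partial_\chi U^\alpha,\qquad |q|=w\Gamma\sinh\chi .
\label{q}
\end{equation}
For $\chi>0$, the inequality $\Delta(\Gamma)\ge0$ gives $\epsilon(\Gamma n,\Gamma s)<\tilde\epsilon$. Now, $\epsilon(\Gamma n,\cdot)$ is convex and strictly increasing, hence unbounded. It follows that the matched state exists and is unique, that $\tilde T>0$, and that
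\begin{equation}
I=\tilde s-\Gamma s>0 .
\label{Ipos}
\end{equation}
Together with (\ref{bal}), this proves our first statement.

\result{1}{In a perfect fluid obeying (a)--(c), tilted observers report the entropy production $\tilde\sigma=\nabla_\alpha I^\alpha$. The current $I^\alpha$ is future causal for every tilt and every assigned state. For matched states it vanishes only where the tilt does. Among equations of state obeying (a) with $T>0$, future causality for all tilts and pairs of states is equivalent to (b) and (c).}

Is $\tilde\sigma$ the signature of an irreversible process? Let us first look at the question locally. Fix a smooth field $\xi^\alpha$, and regard $\tilde S^\alpha$ as a function of the event and of $\chi>0$. It is smooth, by the implicit function theorem. We contract (\ref{dS}) with $-U_\alpha$ and use (\ref{match}) and (\ref{q}), which gives
\begin{equation}
-U_\alpha\,\partial_\chi\tilde S^\alpha=-\frac{q^\beta\partial_\chi U_\beta}{\tilde T}=\frac{|q|}{\tilde T}>0 .
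\label{clausius}
\end{equation}
For any smooth function $\sigma_0$, the condition $\tilde\sigma=\sigma_0$ has the form
\begin{equation}
(\partial_\chi\tilde S^\alpha)\,\nabla_\alpha\chi=\sigma_0+F(x,\chi),
\label{pde}
\end{equation}
with $F$ smooth. This is one quasilinear first order equation for $\chi$. Choose an event $x_0$, a value $\chi_0>0$, and a hypersurface through $x_0$ orthogonal there to the corresponding $U^\alpha$. By (\ref{clausius}), the datum $\chi=\chi_0$ on that hypersurface is non-characteristic at $x_0$. The method of characteristics then yields a smooth solution near $x_0$.

Next, consider a compact region $\Omega$ swept out by spacelike hypersurfaces $\Sigma_t$, $t_1\le t\le t_2$, with a common (possibly empty) edge. Assume that $I^\alpha$ is $C^1$ in $\Omega$, as is the case if $T>0$. Let $\mathcal I(t)$ be its flux across $\Sigma_t$. By Result 1, $\mathcal I(t)\ge0$, with equality only if $\chi=0$ on $\Sigma_t$. The Gauss theorem gives
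\begin{equation}
\int_\Omega\tilde\sigma\,\sqrt{-g}\,d^4x=\mathcal I(t_2)-\mathcal I(t_1),
\label{sum}
\end{equation}
and likewise for any subinterval. If $\tilde\sigma\ge0$, then $\mathcal I$ is non-decreasing, so $\mathcal I(t_2)=0$ forces $\mathcal I\equiv0$. This last step is the time reverse of the conservation argument in \cite{GAH}. We have thus proved:

\result{2}{Near any event of any smooth perfect fluid spacetime, every smooth function is the entropy production of some tilted congruence with non-vanishing heat flux. Globally, the total production is given by (\ref{sum}). In particular, a non-trivial tilt which vanishes on $\Sigma_{t_1}$ and on $\Sigma_{t_2}$ produces no net entropy, and $\tilde\sigma$ takes both signs in $\Omega$.}

The vanishing of the net production persists if one adds to $\tilde S^\alpha$ the second order terms of Israel and Stewart \cite{IS}, since these vanish wherever the tilt does.

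\section{Tilting the Lemaitre--Tolman--Bondi and Szekeres Congruences}

Both spacetimes are sourced by dust, $T^{\alpha\beta}=\epsilon V^\alpha V^\beta$ with $\epsilon=mn$. The tilted observers find an energy density above the rest mass density, so they need an equation of state for heated dust. A simple choice obeying (a)--(c) is
\begin{equation}
\epsilon(n,s)=mn+Ks^\gamma,\qquad n>0,\ s\ge0,
\label{eos}
\end{equation}
with $K>0$ and $1<\gamma<2$. The dust itself is the state $s=0$.

From (\ref{tilde}) we obtain $K\tilde s^\gamma=\epsilon\Gamma(\Gamma-1)$. Also $\tilde\mu=m$, $\tilde P=(\gamma-1)K\tilde s^\gamma$ and $\tilde T=\gamma K\tilde s^{\gamma-1}$. Then (\ref{Ipf}) becomes
\begin{equation}
\tilde S^\alpha=I^\alpha=\frac1\gamma\left[\frac{\epsilon\Gamma(\Gamma-1)}{K}\right]^{1/\gamma}\left[(\gamma-1)U^\alpha+\frac{V^\alpha}{\Gamma}\right].
\label{dust}
\end{equation}
This holds for any dust spacetime and any direction of the boost. All the entropy found by the tilted observers is missing information. The current behaves as $v^{2/\gamma}$ at small tilt, so it is $C^1$, and both parts of Result 2 apply.

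In particular, LTB admits local congruences with non-vanishing heat flux and $\tilde\sigma=0$, and others with $\tilde\sigma<0$. This does not conflict with the argument of \cite{LTB} based on the absence of conformal Killing vectors, because that argument needs transport equations for the tilted variables.

The sign may even depend on the equation of state which the observers adopt. Take the Einstein--de Sitter model, with scale factor $a$, and a homogeneous congruence of freely falling observers. Then $\epsilon\propto a^{-3}$ and $\sinh\chi\propto1/a$. By (\ref{dust}), the entropy per comoving volume is $a^{3-5/\gamma}$ times a function of $a^{-2}$ which is smooth and positive at the origin. At late times, therefore, the same observers report $\tilde\sigma>0$ if $\gamma>5/3$, and $\tilde\sigma<0$ if $\gamma<5/3$.

\section{Tilted Heat Conducting Gases}

So far, both congruences have been looking at the same matter. There is another way to read a tilted model, which is implicit whenever the Gibbs equation is used without a diffusion term. One keeps $T^{\alpha\beta}$, and hence the metric, but postulates that the particles flow along $U^\alpha$. The heat flux is then a true flux of energy relative to the particles. Since the dissipation in \cite{LTB} was interpreted in terms of collisions, let us ask whether a gas can be in such a state.

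For particles of mass $m>0$, put $u^\alpha=p^\alpha/m$ and $d\nu=m^2f\,d\pi$. Then $\nu$ is a positive measure on the future unit hyperboloid, and
\begin{equation}
A=\int d\nu,\quad J^\alpha=\int u^\alpha d\nu,\quad T^{\alpha\beta}=\int u^\alpha u^\beta d\nu .
\label{mom}
\end{equation}
Here $A=-T^\alpha{}_\alpha$, and $J^\alpha=mN^\alpha=\rho U^\alpha$, where $\rho$ is the rest mass density.

Let $f\ge0$ be a non-zero function with finite moments (\ref{mom}). A non-zero affine function of $u^\alpha$ cannot vanish on a subset of the hyperboloid of positive volume. Thus, as in \cite{BM}, the Gram matrix of the five functions $1,u^\alpha$ is positive definite. Equivalently, $A>0$, the matrix $T^{\alpha\beta}$ is positive definite, and its inverse $M_{\alpha\beta}$ satisfies $M_{\alpha\beta}J^\alpha J^\beta<A$. Furthermore, $-U_\alpha u^\alpha>1$ unless $u^\alpha=U^\alpha$, so that $\rho>A$. Therefore
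\begin{equation}
0<A<\rho<\left(\frac{A}{M_{\alpha\beta}U^\alpha U^\beta}\right)^{1/2}.
\label{real}
\end{equation}
For a perfect fluid without tilt, the last inequality is that of Taub, $\rho^2<\epsilon(\epsilon-3P)$ \cite{Taub}.

We shall now show that there are no further conditions. We use the rank one decomposition of Sturm and Zhang \cite{SZ}, which Fialkow and Nie \cite{FN} applied to moment problems on a whole quadric. Here the measure must, in addition, be confined to the future sheet.

Suppose that $T^{\alpha\beta}$ is positive definite and that (\ref{real}) holds. Define
\[
\bar u^\alpha=J^\alpha/A,\qquad C^{\alpha\beta}=T^{\alpha\beta}/A-\bar u^\alpha\bar u^\beta .
\]
The last inequality in (\ref{real}) makes $C^{\alpha\beta}$ positive definite. The middle one gives
\[
\kappa\equiv g_{\alpha\beta}C^{\alpha\beta}=\rho^2/A^2-1>0,\qquad \bar u^\alpha\bar u_\alpha=-1-\kappa .
\]
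Write $C^{\alpha\beta}=\frac14\sum_{i=1}^4c_i^\alpha c_i^\beta$. The Lorentzian squares $c_i\cdot c_i$ have mean $\kappa$. If they are not all equal to $\kappa$, pick one above and one below, and replace these two vectors by
\[
\cos\vartheta\,c_i+\sin\vartheta\,c_j,\qquad -\sin\vartheta\,c_i+\cos\vartheta\,c_j .
\]
This leaves $C^{\alpha\beta}$ unchanged, and exchanges the two squares as $\vartheta$ runs from $0$ to $\pi/2$. For some $\vartheta$, then, one square equals $\kappa$. Setting that vector aside and repeating, we reach $c_i\cdot c_i=\kappa$ for all $i$.

The line $\bar u+y\,c_i$ meets the quadric $u\cdot u=-1$ where
\[
\kappa y^2+2(\bar u\cdot c_i)\,y-\kappa=0 .
\]
The roots satisfy $y_-<0<y_+$ and $y_+y_-=-1$. Every vector on the segment between the two intersections is timelike, and $\bar u$ is one of them. Hence both intersections lie on the future sheet. Give them the probabilities $|y_\mp|/(y_+-y_-)$. Then $y$ has mean zero and variance $-y_+y_-=1$. Adding the four pairs, each with weight $A/4$, we obtain a measure with mass $A$, mean $\bar u^\alpha$ and covariance $C^{\alpha\beta}$. Its moments are the prescribed ones.

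It remains to replace these beams by a function. The pairs $(J^\alpha,T^{\alpha\beta})$ generated by smooth, compactly supported $f\ge0$ form a convex set in a 14-dimensional space. By smoothing the beams, we see that its closure contains all the pairs obeying our conditions, and these form an open set. A convex set in finite dimensions has the same interior as its closure. Hence each such pair is generated exactly by a smooth $f$.

Finally, a value of $\rho$ obeying (\ref{real}) exists if and only if $0<A\,M_{\alpha\beta}U^\alpha U^\beta<1$. In the comoving principal frame, let $T^{\alpha\beta}={\rm diag}(\epsilon,P_1,P_2,P_3)$ and $U^\alpha=\Gamma(1,v_1,v_2,v_3)$. Then
\[
M_{\alpha\beta}U^\alpha U^\beta=\Gamma^2\Big(\frac1\epsilon+\sum_i\frac{v_i^2}{P_i}\Big),
\]
and we arrive at the following criterion.

\result{3}{At a given event, $\rho U^\alpha$ and $T^{\alpha\beta}$ are the moments of a non-zero distribution function of massive particles, which may be taken smooth, if and only if $T^{\alpha\beta}$ is positive definite and (\ref{real}) holds. Consequently, $U^\alpha$ is the particle velocity of such a gas if and only if all $P_i>0$, $A=\epsilon-P_1-P_2-P_3>0$, and}
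\begin{equation}
\sum_{i=1}^3\left(1+\frac{A}{P_i}\right)v_i^2<\frac{P_1+P_2+P_3}{\epsilon}.
\label{ell}
\end{equation}

No symmetry has been assumed, so the criterion also covers the anisotropic fluids of \cite{axial,H18}. For equal pressures it reads
\begin{equation}
v^2<\frac{3P^2}{\epsilon(\epsilon-2P)} ,
\label{vmax}
\end{equation}
or, in view of (\ref{q}),
\begin{equation}
|q|<\frac{\sqrt3\,P\sqrt{\epsilon(\epsilon-2P)}}{\epsilon-3P}.
\end{equation}
In a cold gas the largest tilt is thus $v\simeq\sqrt3P/\epsilon$, far below the thermal speed $\sqrt{3P/\epsilon}$. The non-strict form of (\ref{ell}) remains necessary if beams and mixtures are allowed, with $J^\alpha\neq0$ the total rest mass current. Indeed, the measures $\nu$ of the massive species add up, while massless species only add to $T^{\alpha\beta}$ a traceless, positive semidefinite term.

For dust, $\int(p^\alpha\xi_\alpha)^2f\,d\pi=T^{\alpha\beta}\xi_\alpha\xi_\beta=0$ for every $\xi^\alpha$ orthogonal to $V^\alpha$. All particles of all species then move with $V^\alpha$. Therefore \emph{the tilted LTB and Szekeres models cannot be realized by any gas}, whatever its collision term.

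At the opposite end, $P\to\epsilon/3$, the bound (\ref{vmax}) tends to one, and true dissipation does occur. Consider a massless gas whose $T^{\alpha\beta}$ has the perfect fluid form. In (\ref{S}), choose $U^\alpha=V^\alpha$, a constant $\tilde\psi$, and $\tilde T$ such that $\tilde\epsilon=\epsilon$. Then $\tilde T^{\alpha\beta}_{\rm eq}=T^{\alpha\beta}$, and (\ref{sig}) gives $\tilde\sigma=0$. Hence
\begin{equation}
\sigma=-\nabla_\alpha I^\alpha .
\label{true}
\end{equation}
Here the \emph{true} production equals the information destroyed, and its integral over $\Omega$ cannot exceed $\mathcal I(t_1)$.

An explicit example belongs to the family of Wolvaardt and Maartens \cite{WM}, who set aside its tilted members (see also \cite{CS}). In the flat radiation universe, let $k$ be the magnitude of the comoving momentum and $\hat k$ its direction. Take a smooth function $\phi(\hat k)>0$ with angular average $\langle\phi\rangle=1$, and put
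\begin{align*}
\tilde f&=e^{\tilde\psi-k/k_0},\qquad f_1=\phi^4e^{\tilde\psi-\phi k/k_0},\\
f&=\tilde f+e^{-(t-t_1)/\tau}(f_1-\tilde f),\qquad t\ge t_1,
\end{align*}
with constant $k_0$ and $\tau$. In each direction, $f_1$ carries the same energy as $\tilde f$, and $\phi$ times as many particles. Thus $T^{\alpha\beta}$ is that of $\tilde f$, so the Einstein equations are unaffected. Moreover, $f$ solves the Anderson--Witting equation $\partial_tf=-(f-\tilde f)/\tau$ \cite{AW}, with the required matching of particle and energy densities.

The particles drift with velocity $e^{-(t-t_1)/\tau}\langle\phi\hat k\rangle$, whose initial magnitude may be any number below one. In the direction $\hat k$, the mean of $k/k_0$ under $f_1$ is $3/\phi$. Then (\ref{KL}) gives the initial information per particle
\[
\left\langle\phi\left[4\ln\phi-3(\phi-1)/\phi\right]\right\rangle=4\langle\phi\ln\phi\rangle .
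\]
By convexity the information per particle tends to zero. According to (\ref{true}), the total entropy produced per particle is therefore exactly $4\langle\phi\ln\phi\rangle$.

\section{MAXWELL'S DEMON AND THE LANDAUER BOUND FOR TILTED OBSERVERS}

Let us return to a perfect fluid and matched states, with $\chi>0$. A tilted observer encloses a portion of the fluid in a small box at rest in his frame. Per unit volume, it holds $\Gamma n$ particles, entropy $\Gamma s$ and energy $\tilde\epsilon$.

If he ignores the motion of the fluid and lets it settle against the walls, he ends with the matched state. The entropy $I=\tilde s-\Gamma s$ has then been truly produced. A demon who knows the motion may instead stop the fluid reversibly, and collect the work
\begin{equation}
W=\tilde\epsilon-\epsilon(\Gamma n,\Gamma s)=\int_{\Gamma s}^{\tilde s}T(\Gamma n,s')\,ds' .
\label{W}
\end{equation}
This is an instance of the general relation between work and relative entropy \cite{EV}. Let $T_*=T(\Gamma n,\Gamma s)$ be the temperature at which the demon leaves the fluid. Since $T$ is non-decreasing in $s$ by (b),
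\begin{equation}
T_*I\le W\le\tilde TI .
\label{WI}
\end{equation}

The work can also be bounded without reference to the equation of state. Convexity of $E$, and $\Delta(\Gamma)\ge0$, give
\[
\epsilon+w(\Gamma-1)\le E(\Gamma)\le\epsilon+\tfrac12w(\Gamma^2-1).
\]
We subtract this from $\tilde\epsilon=\epsilon+w(\Gamma^2-1)$ and use (\ref{q}), obtaining
\begin{equation}
\tfrac12|q|\tanh\chi\le W\le|q|\tanh(\chi/2).
\label{Wq}
\end{equation}
Combining (\ref{WI}) with (\ref{Wq}) yields the bounds announced in the Introduction.

Both bounds are attained, for every $\chi$. For $\epsilon=mn+T_0s$, which models two coexisting phases, $T$ is constant and $E$ is linear. Then $W=T_0I=|q|\tanh(\chi/2)$. For $\epsilon=\frac12Kn^2+T_0s$, in a state with $s=0$, $T$ is again constant and $\Delta\equiv0$. Then $W=T_0I=\frac12|q|\tanh\chi$. Both examples obey (a)--(c) on $n>0$, $s\geq0$.

\result{4}{For every perfect fluid obeying (a)--(c) and every tilt $\chi>0$,}
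\begin{equation}
T_*I\coth(\chi/2)\le|q|\le2\tilde TI\coth\chi .
\label{land}
\end{equation}
\textit{Neither coefficient can be improved, for any value of $\chi$.}

\medskip
If the temperature does not fall under adiabatic compression, then $T_*\ge T$. Restoring units, and denoting by $b=I/\ln2$ the number of missing bits per unit volume, we then have
\begin{equation}
\frac{|q|}{c}\ge b\,kT\ln2\,\coth\frac\chi2 .
\label{bits}
\end{equation}
This is the Landauer cost $kT\ln2$ per bit, multiplied by a kinematical factor which exceeds one and tends to one in the ultrarelativistic limit. Observe that the relevant information is extensive. It measures how badly $\tilde f$ describes each particle, rather than the few numbers needed to specify the tilt.

One may finally ask whether heat flux implies missing information also away from local equilibrium. It does, whenever $I^\alpha$ is future causal for all observers. By (\ref{KL}) this includes every state of a classical gas, in particular anisotropic ones.

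Indeed, keep the matched values $\tilde T,\tilde\mu$, and evaluate (\ref{I}) for the auxiliary velocity $\cosh\vartheta\,U^\alpha+\sinh\vartheta\,q^\alpha/|q|$. The contraction of that current with $-\tilde TU_\alpha$ is non-negative, that is,
\[
\tilde TI+\tilde w(\cosh\vartheta-1)-|q|\sinh\vartheta\ge0
\]
for all $\vartheta$. This requires $|q|\le\tilde w$, and optimizing over $\vartheta$ gives
\begin{equation}
\tilde TI\ge\tilde w-\sqrt{\tilde w^2-|q|^2}\ge\frac{|q|^2}{2\tilde w}.
\label{gen}
\end{equation}
The first inequality is an equality for the tilted fluid with $\epsilon=mn+T_0s$, where $\tilde w=w\Gamma^2$ and $\tilde TI=w\Gamma(\Gamma-1)$.

\section{Discussion}

The proposal of \cite{H17,H18} is correct in that the entropy found by tilted observers is information which they lack. That information is given by (\ref{Ipf}), it accounts for the whole reported production, and it is tied to the heat flux by the optimal bounds (\ref{land}).

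However, the conclusion that tilting reveals real dissipation has to be amended. Equation (\ref{bal}) describes two opposite situations. In the first, the matter is isentropic, and the observers report entropy as their description deteriorates. They get all of it back on returning to the comoving congruence. In the second, exemplified by (\ref{true}), the matter itself stores information which the metric does not show, and collisions erase it. Only the second is irreversible. For a gas of massive particles it can involve a tilt only inside the ellipsoid (\ref{ell}), which excludes the dust models of \cite{LTB,Sz}.

Two limitations should be kept in mind. First, Result 3 is a pointwise statement within kinetic theory. It constrains every solution of every kinetic equation, but does not assert that a given collision term preserves a given $T^{\alpha\beta}$. Second, the Weyl tensor does not enter $I^\alpha$, so our balance does not account for the gravitational super-Poynting flux discussed in \cite{axial,H18}. Such a flux is measured by non-radially moving observers even in the Schwarzschild vacuum \cite{WCN}, where there is no matter to carry entropy. An informational reading of it would require a notion of gravitational entropy, which we have not attempted to provide.

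\end{document}
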